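\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Hamiltonian ODE's for Deficient Measures:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chayes, Gangbo and Lei used a dissipative regularization to construct Hamiltonian dynamics for measures whose mass may reach infinity in finite time, and showed that the total masses converge at almost every time. We give a short, self--contained proof of these results. A single test function shows that a trajectory spends little time at high speed in a bounded region of space. This yields the limiting equation without any dynamical hypothesis. Under the original hypotheses, the limiting mass is the initial measure of the surviving trajectories, and its convergence follows from Fatou's lemma. No moment of the initial measure is needed.
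\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Particles with a smooth pair interaction $W$ in an external potential $\Phi$ are described by a continuity equation on phase space, which can be read as a Hamiltonian ODE for a measure; see \cite{AG} for this point of view and \cite{Do} for the classical theory. If $\Phi$ falls off fast enough, particles escape in finite time and the measure loses mass. Chayes, Gangbo and Lei \cite{CGL} treated this situation by damping each particle, at rate $\e$, according to the length of its path. They solved the damped equation (Theorem 1.13 there; we use the numbering of the arXiv version) and then proved their main result, which has two parts. First, as $\e\to0$ along a subsequence, the damped solutions converge to a solution of the undamped equation (Theorem 3.8), whose mass is nonincreasing (Proposition 3.13). Second, the damped masses converge to the limiting mass wherever the latter is continuous (Theorem 3.18). Their proofs rest on a hypothesis which keeps outgoing particles from returning, and the second part uses a quantitative form of it. All of these statements are contained in Theorems \ref{thm:damped}, \ref{thm:limit}, \ref{thm:rep} and \ref{thm:mass} below.

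The difficulty in the first part is that the force $\nabla W*\mu$ does not see momenta. Mass which drifts to infinite momentum over a bounded set of positions would vanish from the limiting measure and still exert a force. (For the Vlasov--Poisson system this possibility leads to the effective density of \cite{ACF2}.) In \cite{CGL} it is excluded at each fixed time by the no--return hypothesis, and a further estimate on the time derivative of the force provides compactness. We observe that it suffices to exclude it on average in time, and that this can be done for \emph{every} potential. The estimate, Lemma \ref{lem:fast}, is a variant of the multiplier method behind the moment lemmas of Lions and Perthame \cite{LP} (see also \cite{GJP}). The multiplier is normalized so that neither moments nor growth conditions are required.

For the statements about mass, \cite{CGL} compares the measures of moving compact regions of phase space. We follow one trajectory at a time instead, and show that the limit is transported by its maximal flow, in the spirit of \cite{ACF1}. Monotonicity of the mass is then evident, and its convergence reduces to that of the escape times.

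From \cite{CGL} we keep the regularization and its weighted push--forward formula, the time discretization (which goes back to \cite{AG}), the comparison of trajectories by Gronwall's inequality, and the radial energy behind the no--return lemma. Apart from textbook facts, everything we use is proved here.

\section{Preliminaries}

Throughout, $T>0$, $D=2d$, and $x=(p,q)\in\R^D$ denotes momentum and position. We fix $\Phi\in C^2(\R^d)$, an even $W\in C^2_c(\R^d)$, and an arbitrary Borel probability measure $\mu_0$ on $\R^D$. We put $b=\|\nabla W\|_\infty$, and write $B_R\subset\R^d$ and $D_R\subset\R^D$ for the closed balls of radius $R$ about the origin.

Let $\mathscr M_1$ be the set of Borel measures on $\R^D$ of mass at most one. On $\mathscr M_1$, distributional convergence, written $\rightharpoonup$, is the same as convergence against $C_c(\R^D)$, and it makes $\mathscr M_1$ a compact metrizable space. For a tight sequence it implies narrow convergence, i.e., convergence against $C_b(\R^D)$. We write $M_\alpha(\mu)=\int e^{\alpha|x|}\,d\mu\in[0,\infty]$.

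\subsection{Deficient Equation for a Prescribed Force}

\begin{defn}
A \emph{force} is a Borel map $F:[0,T]\times\R^d\to\R^d$ with $|F_t|\le b$ and $\mathrm{Lip}(F_t)\le\|\nabla^2W\|_\infty$ for all $t$. Its velocity field is
\[ v_t(p,q)=\bigl(-\nabla\Phi(q)-F_t(q),\,p\bigr). \]
\end{defn}

On $D_\rho$, the field $v_t$ is bounded and Lipschitz with a constant $\Lambda_\rho$ independent of $t$ and $F$. Hence $\dot X_t=v_t(X_t)$, $X_0=x$, has a unique maximal solution $X_t(x)=(p_t,q_t)$. If it exists on all of $[0,T]$ we set $\tau(x)=\infty$. Otherwise it exists on $[0,\tau(x))$ with $\tau(x)\le T$, and $|X_t|\to\infty$ as $t\uparrow\tau(x)$. In that case $q_t$ \emph{is unbounded as well}, since $\dot p_t$ is bounded as long as $q_t$ is.

For $\e\ge0$ and $t\in[0,T]$ define the weight
\[ w_t(x)=\exp\Bigl(-\e\int_0^t|\dot X_s(x)|\,ds\Bigr)\ \text{ if } t<\tau(x),\qquad w_t(x)=0\ \text{ if } t\ge\tau(x). \]
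Products such as $w_t\,\varphi(X_t)$ are read as zero for $t\ge\tau(x)$. An index on $F$ and $\e$ is inherited by $v$, $X$, $\tau$ and $w$.

\begin{lemma}[Closeness of Trajectories]\label{lem:close}
Let $x_k\to x$ and $\e_k\to\e$, and let $F^k,F$ be forces such that $F^k_s\to F_s$ pointwise for a.e.\ $s$. If $t\in[0,T]$ and $t<\tau(x)$, then $t<\tau^k(x_k)$ for large $k$, and
\[ X^k_t(x_k)\to X_t(x),\qquad w^k_t(x_k)\to w_t(x). \]
\end{lemma}

\begin{proof}
Write $X_s=X_s(x)$ and $X^k_s=X^k_s(x_k)$, and choose $\rho$ with $|X_s|\le\rho-1$ on $[0,t]$. Set
\[ y_k(s)=|x_k-x|+\int_0^s|\dot X^k_\sigma-\dot X_\sigma|\,d\sigma,\qquad
\eta_k=|x_k-x|+\int_0^t|F^k_\sigma-F_\sigma|(q_\sigma)\,d\sigma . \]
Then $|X^k_s-X_s|\le y_k(s)$, and $\eta_k\to0$ by dominated convergence. As long as $s\le t$ and $X^k$ has stayed in $D_\rho$, we have $y_k(s)\le\eta_k+\Lambda_\rho\int_0^sy_k$, so $y_k(s)\le\eta_ke^{\Lambda_\rho T}$. For large $k$ this is less than $1$. Thus $X^k$ stays in $D_\rho$ up to time $t$, and $y_k(t)\to0$. Finally, $y_k(t)$ bounds both the distance between the endpoints of the two paths and the difference of their lengths.
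\end{proof}

In particular $\{\tau>t\}$ is open, and $X_t$ and $w_t$ are continuous on it. We may therefore define a curve $\mu=\mu[F,\e]$ in $\mathscr M_1$ by
\begin{equation}\label{eq:push}
\int\varphi\,d\mu_t=\int w_t\,\varphi(X_t)\,d\mu_0 .
\end{equation}

\begin{prop}\label{prop:linear}
Let $\mu=\mu[F,\e]$.
\begin{itemize}
\item[(i)] For all $\varphi\in C^1_c(\R^D)$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\int\varphi\,d\mu_t-\int\varphi\,d\mu_0=\int_0^t\!\!\int\bigl(\langle v_s,\nabla\varphi\rangle-\e|v_s|\varphi\bigr)\,d\mu_s\,ds .
\end{equation}
\item[(ii)] If $0\le\alpha\le\e$, then $M_\alpha(\mu_t)$ is nonincreasing in $t$.
\item[(iii)] For fixed $\e>0$, the measures $\mu_t$ are tight, uniformly in $t$ and $F$.
\end{itemize}
\end{prop}

\begin{proof}
If $\tau(x)$ is finite, then $t\mapsto w_t\varphi(X_t)$ vanishes near $\tau(x)$. In all cases this function is therefore Lipschitz on $[0,T]$, with derivative $w_t\,(\langle v_t,\nabla\varphi\rangle-\e|v_t|\varphi)(X_t)$. The derivative is bounded uniformly in $x$, and integration in $t$ and $x$ gives (i).

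Since $|X_t|-|X_s|\le\int_s^t|\dot X|$, the function $w_te^{\alpha|X_t|}$ is nonincreasing for $0\le\alpha\le\e$. This gives (ii), and also
\begin{equation}\label{eq:decay}
w_t(x)\le e^{\e(|x|-|X_t(x)|)}\qquad\text{for } t<\tau(x).
\end{equation}
Hence $\mu_t(D_\rho^c)\le\int\min\{1,e^{\e(|x|-\rho)}\}\,d\mu_0$, which tends to $0$ as $\rho\to\infty$.
\end{proof}

Equation \eqref{eq:weak} implies that $\partial_t\mu_t+\nabla\cdot(v_t\mu_t)=-\e|v_t|\mu_t$ in the sense of distributions on $(0,T)\times\R^D$. It also shows that $t\mapsto\int\varphi\,d\mu_t$ is Lipschitz with constant $C_\varphi(1+\e)$, whatever the force. The Arzel\`a--Ascoli theorem then gives:

\begin{cor}\label{cor:compact}
If $(\e_k)$ is bounded, any sequence $\mu[F^k,\e_k]$ is precompact in $C([0,T];\mathscr M_1)$. In particular, if it converges at each time, it converges uniformly in time.
\end{cor}

\subsection{Regularized Hamiltonian Dynamics}

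\begin{defn}
For $\mu\in\mathscr M_1$ let $(\nabla W*\mu)(\bar q)=\int\nabla W(\bar q-q)\,d\mu(p,q)$ and
\[ V_\mu(p,q)=\bigl(-\nabla\Phi(q)-(\nabla W*\mu)(q),\,p\bigr). \]
This is the field $J\nabla_W\mathscr H(\mu)$ which \cite{CGL} associates with the Hamiltonian $\mathscr H(\mu)=\int\bigl(\frac12|p|^2+\frac12W*\mu+\Phi\bigr)\,d\mu$. We consider the equation
\begin{equation}\label{eq:ham}
\partial_t\mu_t+\nabla\cdot(V_{\mu_t}\mu_t)=-\e|V_{\mu_t}|\mu_t ,
\end{equation}
called the \emph{deficient Hamiltonian ODE} if $\e>0$ and the \emph{Hamiltonian ODE} if $\e=0$. A curve $\mu$ is a \emph{Lagrangian solution} with parameter $\e$ if $\mu=\mu[F,\e]$ for the force $F_t=\nabla W*\mu_t$. By Proposition \ref{prop:linear}, such a curve solves \eqref{eq:ham} in the sense of distributions.
\end{defn}

For $n\ge1$ let $[t]_n$ be the largest multiple of $T/n$ not exceeding $t$. The measure $\mu[F,\e]_t$ depends only on the values of $F$ before time $t$. So the relations
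\[ \mu^{\e,n}=\mu[F^{\e,n},\e],\qquad F^{\e,n}_t=\nabla W*\mu^{\e,n}_{[t]_n} \]
determine $\mu^{\e,n}$ one time step after another. This is the scheme of \cite{CGL}, and the regularized solutions considered there are its limit points as $n\to\infty$.

\begin{thm}[Solutions of the Deficient Hamiltonian ODE]\label{thm:damped}
Let $\e>0$. The sequence $(\mu^{\e,n})_n$ has limit points in $C([0,T];\mathscr M_1)$, and each limit point $\mu$ is a Lagrangian solution with parameter $\e$. It is narrowly continuous, and $M_\alpha(\mu_t)$ is nonincreasing for $0\le\alpha\le\e$. In particular $M_\alpha(\mu_t)$ is finite if $M_\alpha(\mu_0)$ is.
\end{thm}

\begin{proof}
Limit points exist by Corollary \ref{cor:compact}. We drop $\e$ from the notation and let $\mu^n\to\mu$ along a subsequence. For each $t$ we have $\mu^n_{[t]_n}\rightharpoonup\mu_t$, and the convergence is narrow by Proposition \ref{prop:linear}(iii). Hence $F^n_t\to F_t:=\nabla W*\mu_t$ pointwise, and $F$ is a force. Let $X,\tau,w$ belong to $(F,\e)$.

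Fix $t$, $x$ and $\varphi\in C_c(\R^D)$. We claim that $w^n_t\varphi(X^n_t)\to w_t\varphi(X_t)$ at $x$. If $t<\tau(x)$, this is Lemma \ref{lem:close}. If $t\ge\tau(x)$, the same lemma gives, for every $s<\tau(x)$,
\[ \limsup_n w^n_t(x)\le\lim_n w^n_s(x)=w_s(x), \]
and $w_s(x)\to0$ as $s\uparrow\tau(x)$ by \eqref{eq:decay}. This proves the claim. Dominated convergence in \eqref{eq:push} now yields $\mu=\mu[F,\e]$. The remaining assertions follow from Proposition \ref{prop:linear}.
\end{proof}

\section{Limiting Hamiltonian ODE}

The tightness just used is lost as $\e\to0$. The following estimate takes its place. It requires no further assumption on $\Phi$.

\subsection{An \emph{a priori} Estimate for Fast Particles}

\begin{lemma}\label{lem:fast}
Let $A_{R,K}=\{(p,q): |q|\le R,\ |p|\ge K\}$. Given $R,\delta>0$, for all sufficiently large $K$, every trajectory of every force spends time at most $\delta$ in $A_{R,K}$. Consequently, for such $K$,
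\[ \int_0^T\mu_t(A_{R,K})\,dt\le\delta\qquad\text{for every }\mu=\mu[F,\e]. \]
\end{lemma}

\begin{proof}
Let $\eta>0$. Choose $\chi\in C^1_c(\R^d;[0,1])$ with $\chi=1$ on $B_R$ and $|q|\,|\nabla\chi(q)|\le\eta$ everywhere. For instance, take $\chi(q)=\zeta(\eta\log(|q|/R))$, where $\zeta$ decreases smoothly from $1$ to $0$ on $[0,2]$, is constant on either side, and has $|\zeta'|\le1$. For $K\ge1$ put
\[ \psi(p,q)=\chi(q)\,\frac{\langle q,p\rangle}{K^2+|p|^2}. \]
We have $|\psi|\le\chi|q|/K$ and $|\nabla_p\psi|\le3\chi|q|/K^2$. As $\chi$ has compact support, there is a constant $C$, depending only on $\chi$, $\Phi$ and $b$, such that
\[ |\psi|\le C/K,\qquad |\nabla\Phi+F_t|\,|\nabla_p\psi|\le C/K . \]
On the other hand,
\[ \langle p,\nabla_q\psi\rangle=\frac{\chi|p|^2+\langle\nabla\chi,p\rangle\langle q,p\rangle}{K^2+|p|^2}\ \ge\ \tfrac12\mathbf 1_{A_{R,K}}-\eta . \]
Along any trajectory, therefore,
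\[ \frac{d}{dt}\psi(X_t)\ge\tfrac12\mathbf 1_{A_{R,K}}(X_t)-\eta-C/K\qquad\text{for a.e.\ } t. \]
Integrating over compact subintervals of the interval of existence, we find that the time spent in $A_{R,K}$ is at most $2\eta T+2C(T+2)/K$. Choose first $\eta$ small and then $K$ large. The last assertion follows from \eqref{eq:push}, since $w_t\le1$.
\end{proof}

\subsection{Passage to the Limit}

\begin{thm}[Solutions of the Hamiltonian ODE]\label{thm:limit}
Let $\e_k\to0$, and let $\mu^k$ be Lagrangian solutions with parameters $\e_k$, for example those of Theorem \ref{thm:damped}. Then $(\mu^k)$ has limit points in $C([0,T];\mathscr M_1)$. Each limit point $\mu$ starts at $\mu_0$, is distributionally continuous, has mass at most one, and satisfies
\[ \partial_t\mu_t+\nabla\cdot(V_{\mu_t}\mu_t)=0 . \]
Moreover, any subsequence converging to $\mu$ has a further subsequence along which
\begin{equation}\label{eq:forces}
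\nabla W*\mu^k_t\to\nabla W*\mu_t\quad\text{locally uniformly, for a.e.\ }t.
\end{equation}
\end{thm}

\begin{proof}
By Corollary \ref{cor:compact} limit points exist, and we may assume $\mu^k\to\mu$. Only \eqref{eq:forces} and the equation need proof. Let $F^k_t=\nabla W*\mu^k_t$ and $F_t=\nabla W*\mu_t$. These are forces.

\medskip\noindent\textbf{1.} Claim: Equation \eqref{eq:forces} holds along a subsequence.

\emph{Proof of claim.} Fix $\bar q$, and choose $R$ so that $\nabla W(\bar q-\cdot)$ vanishes outside $B_R$. If $\theta_K\in C_c(\R^d;[0,1])$ equals $1$ on $B_K$, then
\[ |F^k_t(\bar q)-F_t(\bar q)|\le\Bigl|\int\theta_K(p)\nabla W(\bar q-q)\,d(\mu^k_t-\mu_t)\Bigr|+b\,\mu^k_t(A_{R,K})+b\,\mu_t(A_{R,K}). \]
Integrate over $t\in[0,T]$. For fixed $K$ the first term on the right tends to $0$ as $k\to\infty$, since its test function has compact support. As $K\to\infty$, the second tends to $0$ uniformly in $k$ by Lemma \ref{lem:fast}, and the third tends to $0$ by dominated convergence. Thus $F^k(\bar q)\to F(\bar q)$ in $L^1(0,T)$. Along a diagonal subsequence, for a.e.\ $t$, we have $F^k_t\to F_t$ at all rational points. The common Lipschitz bound makes the convergence locally uniform.

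\medskip\noindent\textbf{2.} Claim: The curve $\mu$ satisfies \eqref{eq:weak} with the force $F$ and $\e=0$.

\emph{Proof of claim.} The functions $\langle v^k_s,\nabla\varphi\rangle-\e_k|v^k_s|\varphi$ are bounded uniformly in $k$ and $s$. By Claim 1, for a.e.\ $s$ they converge uniformly on $\R^D$ to $\langle v_s,\nabla\varphi\rangle\in C_c(\R^D)$. Since $\mu^k_s\rightharpoonup\mu_s$, we can pass to the limit in \eqref{eq:weak}.
\end{proof}

\begin{remark}
If $\mu^k$ is a limit point of $(\mu^{\e_k,n})_n$ and $\mu^k\to\mu$, then $\mu^{\e_k,n_k}\to\mu$ for suitable $n_k\to\infty$. This gives the version for the discretized measures, \cite[Theorem 3.5]{CGL}.
\end{remark}

\section{Dynamical Hypotheses}

To control the total mass we use the assumptions of \cite{CGL}. Write $\hat q=q/|q|$.

\begin{hyp}\label{hyp:rings}
There are $\beta>0$ and $u\in C^2(\R)$ such that
\[ u'(r)\ge b+\beta+\max_{|q|=r}\langle\nabla\Phi(q),\hat q\rangle\qquad\text{for } r>0, \]
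and there are arbitrarily large $L>0$, called \emph{rings}, such that $u(r)<u(L)$ for all $r>L$.
\end{hyp}

\begin{hyp}\label{hyp:escape}
In addition, $\displaystyle\int_0^\infty\frac{dr}{\sqrt{1+|u(r)|}}<\infty$.
\end{hyp}

\begin{remark}
Hypothesis \ref{hyp:rings} is \cite[Hypothesis 2.3]{CGL}, where $b+\beta$ is the strict bound $B$ on $|\nabla W|$. The quantitative assumption \cite[Hypothesis 3.14]{CGL} concerns motion in the potential $u(|q|)$. It asks that trajectories which pass from $B_\ell$ to $\partial B_L$ have a remaining lifetime of at most $\tilde\tau_L$, where $\tilde\tau_L\to0$ along a sequence of pairs $\ell<L$.

That assumption implies Hypothesis \ref{hyp:escape}. Indeed, $u$ is bounded above on $[0,\infty)$, so we may launch a particle radially outward from inside $B_\ell$ with energy $E>\sup_{r\ge0}u(r)$. It crosses $\partial B_L$, and its remaining lifetime is $\int_L^\infty(2(E-u))^{-1/2}\,dr$. This integral is therefore finite for some $L$, and $E-u\le(1+|E|)(1+|u|)$.
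\end{remark}

\begin{lemma}[No Return]\label{lem:noreturn}
Assume Hypothesis \ref{hyp:rings} and let $L$ be a ring. Consider a trajectory of any force with $|q_0|<L$, and suppose that $r(t)=|q_t|$ first equals $L$ at time $t_*$. Then, at all later times at which the trajectory exists, $r>L$ and
\begin{equation}\label{eq:speed}
\dot r\ge G_L(r):=\sqrt{2\bigl(u(L)-u(r)+\beta(r-L)\bigr)}>0 .
\end{equation}
\end{lemma}

\begin{proof}
Where $r>0$, the derivative $\dot r=\langle p,\hat q\rangle$ is locally Lipschitz, and almost everywhere
\[ \ddot r=\langle\dot p,\hat q\rangle+\frac{|p|^2-\langle p,\hat q\rangle^2}{r}\ge\beta-u'(r). \]
We have $\dot r(t_*)\ge0$, and $u'(L)\le0$ because $L$ is a ring. So $\ddot r\ge\beta/2$ near $t_*$, and $\dot r>0$ just after $t_*$. As long as $\dot r$ remains positive, $\frac12\dot r^2+u(r)-\beta r$ is nondecreasing, which gives \eqref{eq:speed}. At a first zero of $\dot r$ after $t_*$ we would have $r>L$ and, by continuity, $\dot r\ge G_L(r)>0$. Hence there is no such zero.
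\end{proof}

\section{Consequences of the Dynamical Hypotheses}

In this section $\e_k\to0$, the $\mu^k$ are Lagrangian solutions with parameters $\e_k$, and $\mu^k_t\rightharpoonup\mu_t$ for every $t\in[0,T]$. By Corollary \ref{cor:compact}, Theorem \ref{thm:limit} applies to $\mu$. Let $X^k,w^k$ belong to $\mu^k$, let $X,\tau$ belong to the force $F_t=\nabla W*\mu_t$, and put
\[ \mathbb M^k_t=\mu^k_t(\R^D),\qquad\mathbb M_t=\mu_t(\R^D). \]

\subsection{Representation of the Limit}

\begin{thm}[Representation Formula]\label{thm:rep}
Under Hypothesis \ref{hyp:rings}, $\mu$ is a Lagrangian solution with parameter $0$. That is, for $t\in[0,T]$ and $\varphi\in C_c(\R^D)$,
\[ \int\varphi\,d\mu_t=\int_{\{\tau>t\}}\varphi(X_t)\,d\mu_0 . \]
In particular $\mathbb M_t=\mu_0(\tau>t)$, which is nonincreasing and right continuous in $t$.
\end{thm}

\begin{proof}
Pass to a subsequence satisfying \eqref{eq:forces}, so that Lemma \ref{lem:close} applies. Fix $x=(p_0,q_0)$. If $t<\tau(x)$, then $w^k_t\varphi(X^k_t)\to\varphi(X_t)$ at $x$.

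If $t\ge\tau(x)$, choose a ring $L>|q_0|$ such that $\varphi$ vanishes for $|q|>L$, and then a time $s<\tau(x)$ with $|q_s|>L$. For large $k$ we also have $|q^k_s|>L$. By Lemma \ref{lem:noreturn}, at time $t$ the $k$th trajectory has either ceased to exist or has its position outside $B_L$. In both cases $w^k_t\varphi(X^k_t)=0$. Dominated convergence in \eqref{eq:push} completes the proof.
\end{proof}

\subsection{Convergence of Mass}

\begin{thm}[Convergence of Mass]\label{thm:mass}
Under Hypotheses \ref{hyp:rings} and \ref{hyp:escape}, for every $t\in(0,T]$,
\begin{equation}\label{eq:mass}
\mathbb M_t\le\liminf_k\mathbb M^k_t\le\limsup_k\mathbb M^k_t\le\lim_{s\uparrow t}\mathbb M_s .
\end{equation}
Since also $\mathbb M^k_0=\mathbb M_0$, it follows that $\mathbb M^k_t\to\mathbb M_t$ at every point of continuity of $\mathbb M$, and so for all but countably many $t\in[0,T]$.
\end{thm}

\begin{proof}
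Fix $t$. To prove either of the outer inequalities, pass to a subsequence realizing the lower or upper limit, and then to one satisfying \eqref{eq:forces}. By Lemma \ref{lem:close}, $w^k_t(x)\to1$ whenever $\tau(x)>t$.

\medskip\noindent\textbf{Claim.} If $\tau(x)<t$, then $w^k_t(x)=0$ for large $k$.

\emph{Proof of claim.} Let $x=(p_0,q_0)$ and choose a ring $L>|q_0|$. For $r\ge L+1$ we have
\[ \tfrac12G_L(r)^2\ge\beta+\bigl(u(L)-u(r)\bigr),\qquad 1+|u(r)|\le1+|u(L)|+\bigl(u(L)-u(r)\bigr). \]
As $u(L)-u(r)>0$, it follows that $G_L^2\ge c\,(1+|u|)$ on $[L+1,\infty)$ for some $c>0$. By Hypothesis \ref{hyp:escape} we can choose $R>L$ with
\[ \int_R^\infty\frac{dr}{G_L(r)}<t-\tau(x). \]
Take $s<\tau(x)$ with $|q_s|>R$. For large $k$, Lemma \ref{lem:close} gives $|q^k_s|>R$. If the $k$th trajectory still existed at time $t$, then \eqref{eq:speed} would give
\[ t-s\le\int_{|q^k_s|}^{|q^k_t|}\frac{dr}{G_L(r)}<t-\tau(x), \]
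contradicting $s<\tau(x)$. This proves the claim.

\medskip
Now $\mathbb M^k_t=\int w^k_t\,d\mu_0$ and $0\le w^k_t\le1$. Fatou's lemma, applied to $w^k_t$ and to $1-w^k_t$, yields
\[ \mu_0(\tau>t)\le\liminf_k\mathbb M^k_t\le\limsup_k\mathbb M^k_t\le\mu_0(\tau\ge t). \]
By Theorem \ref{thm:rep}, this is \eqref{eq:mass}.
\end{proof}

\end{document}
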